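\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\per}{per}

\begin{document}

\begin{center}
{\Large\bf t-structures in triangulated categories beyond the\\[2pt] Calabi-Yau and cluster tilting hypotheses}

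\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Zhou and Zhu proved that an indecomposable $2$-Calabi-Yau triangulated category with a cluster tilting object has only trivial t-structures. We prove two theorems, each of which gives up one of these two hypotheses. The first uses no Serre duality: if a Hom-finite triangulated category has a cluster tilting object, or just an object $G$ such that every object is the cone of a morphism in $\add G$, then all its t-structures and co-t-structures are stable under the shift, and they satisfy both chain conditions. The second uses no rigidity: an indecomposable Calabi-Yau category of any dimension has only trivial t-structures if every object has a finite resolution with respect to one fixed object. It is enough that the category be left admissible in a category with this property. As an application, every t-structure in a Calabi-Yau singularity category of a finite-dimensional Iwanaga-Gorenstein algebra splits.
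\end{abstract}

\textbf{Key words.} t-structure; Co-t-structure; Calabi-Yau triangulated category; Cluster tilting object; Finite resolution; Singularity category.
\medskip

\textbf{Mathematics Subject Classification.} 18G80; 16E35; 16G50

\section{Introduction}

A torsion pair cuts a triangulated category $\C$ into two halves. Following Iyama and Yoshino \cite{IY}, it is a pair $(\X,\Y)$ of subcategories such that
\begin{enumerate}
\item there are no non-zero morphisms from $\X$ to $\Y$;
\item each object of $\C$ is an extension of an object of $\Y$ by an object of $\X$.
\end{enumerate}
The pairs with $\X[1]\subset\X$ are the t-structures of \cite{BBD}, and those with $\X[-1]\subset\X$ are the co-t-structures of \cite{Bo,P}. A pair with both properties is called stable. It is the same thing as a semiorthogonal decomposition, and its heart is zero.

Derived categories have many t-structures, while the categories of cluster theory have very few. The basic general result is due to Zhou and Zhu \cite[Theorem 4.1]{ZZ}: in an indecomposable $2$-Calabi-Yau category with a cluster tilting object, the only t-structures are $(\C,0)$ and $(0,\C)$. Their proof truncates the cluster tilting object and shows that the pieces form a new one. Both hypotheses are needed for this step.

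Much of the related work treats explicit families. Torsion pairs have been classified in finite $2$-Calabi-Yau categories with maximal rigid objects \cite{CZ} and in repetitive cluster categories of type $A$ \cite{Ch}. The t-structures are known in the categories generated by a spherical object \cite{HJY} or a $\mathbb P$-object \cite{Bf}, and in cluster categories of infinite type $A$ \cite{Ng,CZZ,GZ}, where non-trivial ones occur. Hearts vanish in negative Calabi-Yau dimension for a formal reason; see \cite{HJY}, and \cite{Li} for stable categories of group algebras. Obstructions to bounded and bounded below t-structures in singularity categories are given in \cite[Appendix A]{Ko}. No boundedness is assumed in the present paper.

We extend the theorem of Zhou and Zhu in two directions. All categories are Hom-finite and Krull-Schmidt over an arbitrary field, and no enhancement is required.

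The first main result (Theorem \ref{thmA}) removes the Calabi-Yau hypothesis. If $\C$ has a cluster tilting object, then every t-structure and every co-t-structure in $\C$ is stable, and chains of them become stationary. In fact, we only need an object $G$ such that every object is the cone of a morphism in $\add G$. In this generality ``stable'' cannot be improved to ``trivial'' (Example \ref{exA2}).

The second main result (Theorem \ref{thmB}) removes the cluster tilting hypothesis and allows every Calabi-Yau dimension $d$. An indecomposable $d$-Calabi-Yau category has only trivial t-structures if there is an object $G$ such that every object has a finite resolution by right $\add G$-approximations. No condition is put on the self-extensions of $G$. The conclusion also holds if the category is merely left admissible in one with such an object, or if every object is a direct summand of an extension of $d$ objects of $\add G$. This reaches categories which have no cluster tilting objects of any kind. For example, it covers every Calabi-Yau singularity category of a finite-dimensional Iwanaga-Gorenstein algebra (Corollary \ref{corGor}).

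The first proof adapts the method by which Igusa and Todorov \cite{IT} bounded finitistic dimensions, with truncation in place of syzygy. The second proof shows that the trace given by Serre duality vanishes on the heart. The idea is to treat an object of the heart as if it were a perfect complex over a non-positive dg algebra, as in Amiot's construction of cluster categories \cite{Am}. On such a complex an endomorphism of positive degree has trace zero. We carry this out inside the triangulated category.

The two theorems do not combine into one. Without the Calabi-Yau hypothesis, we treat $d$-cluster tilting objects with $d\geq3$ only for t-structures compatible with the Serre functor (Corollary \ref{corSerre}). Remark \ref{remopen} states what remains open.

The sections are arranged as follows. Section 2 fixes the notation and introduces the finiteness conditions. Section 3 contains the first main result. In Section 4 we prove a vanishing result for traces. In Section 5 we deduce the second main result and its corollaries.

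\section{Preliminaries}

We fix a field $k$ and write $D=\Hom_k(-,k)$. Triangulated categories are $k$-linear, Hom-finite and Krull-Schmidt, with shift functor $[1]$. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. The class $\X*\Y$ consists of the objects $N$ which lie in a triangle $X\to N\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$. If an object $G$ is given, then $\G$ always denotes $\add G$.

\begin{defn}
A pair $(\X,\Y)$ of subcategories of $\C$ is a \emph{torsion pair} if $\Hom(\X,\Y)=0$ and $\C=\X*\Y$. Such a pair
\begin{enumerate}
\item is a \emph{t-structure} if $\X[1]\subset\X$, and then its \emph{heart} is $\X\cap\Y[1]$;
\item is a \emph{co-t-structure} if $\X[-1]\subset\X$, and then its \emph{coheart} is $\X[1]\cap\Y$;
\item is \emph{stable} if $\X[1]=\X$;
\item \emph{splits} if it is stable and $\Hom(\Y,\X)=0$.
\end{enumerate}
\end{defn}

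The cotorsion pair attached to $(\X,\Y)$ in \cite{ZZ} is $(\X,\Y[-1])$. The two halves of a torsion pair are the orthogonals of each other, so they are closed under extensions. Moreover $\Y[-1]\subset\Y$ for a t-structure, and $\Y[1]\subset\Y$ for a co-t-structure. A split pair is a decomposition $\C=\X\oplus\Y$ into triangulated subcategories. If $\C$ is indecomposable, the split pairs are thus the two \emph{trivial} pairs $(\C,0)$ and $(0,\C)$.

A \emph{Serre functor} is an autoequivalence $S$ with isomorphisms $\Hom(N,N')\cong D\Hom(N',SN)$ natural in both variables. It can be made a triangle functor. The category is \emph{$d$-Calabi-Yau} ($d$-CY) if $[d]$ is a Serre functor. The following facts are standard.

\begin{lem}\label{lemstable}
\begin{enumerate}
\item A t-structure with zero heart is stable, and so is a co-t-structure with zero coheart.
\item If $(\X,\Y)$ is stable and $S$ is a Serre functor with $S\Y\subset\Y$, then $(\X,\Y)$ splits. In particular, stable pairs in a $d$-CY category split.
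\end{enumerate}
\end{lem}

\begin{proof}
1. Let $X\in\X$. For a t-structure, take a triangle $X'[1]\to X\to Y[1]\to X'[2]$ with $X'\in\X$ and $Y\in\Y$. Then $Y[1]$ lies in the heart, so $X\in\X[1]$. For a co-t-structure, take a triangle $X'\to X[1]\to Y\to X'[1]$ with $X'\in\X$ and $Y\in\Y$. Then $Y$ lies in the coheart, so $X[1]\in\X$.

2. We have $\Hom(\Y,\X)\cong D\Hom(\X,S\Y)=0$.
\end{proof}

\begin{defn}
Let $F$ be an autoequivalence of $\C$. An \emph{$F$-trace} is a family of linear maps $t_N:\Hom(N,FN)\to k$, for $N\in\C$, such that
$$t_N(gh)=t_{N'}(F(h)g)\qquad\text{for all } h:N\to N' \text{ and } g:N'\to FN.$$
\end{defn}

If $S$ is a Serre functor, let $t_N$ be the image of $1_N$ in $D\Hom(N,SN)$. By naturality this is an $S$-trace, and $t_N\neq0$ whenever $N\neq0$.

\begin{defn}
Let $G\in\C$. A \emph{$G$-resolution} of an object $N_0$ is a sequence of triangles
$$N_{i+1}\longrightarrow G_i\longrightarrow N_i\xrightarrow{\ \gamma_i\ }N_{i+1}[1],\qquad i\geq0,$$
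in which each $G_i\to N_i$ is a right $\G$-approximation. It is \emph{finite} if $N_i=0$ for $i\gg0$.
\begin{enumerate}
\item $G$ is a \emph{resolution generator} if every object has a finite $G$-resolution.
\item $G$ is \emph{$e$-nilpotent}, where $e\geq1$, if in every $G$-resolution the composite
$$\gamma_{i+e-1}[e-1]\circ\cdots\circ\gamma_{i+1}[1]\circ\gamma_i:N_i\to N_{i+e}[e]$$
vanishes for $i\gg0$.
\end{enumerate}
\end{defn}

Recall that, for $n\geq2$, an object $T$ is \emph{$n$-cluster tilting} if
$$\add T=\{N\mid\Ext^i(T,N)=0,\ 0<i<n\}=\{N\mid\Ext^i(N,T)=0,\ 0<i<n\}.$$
For $n=2$ it is called \emph{cluster tilting}. By \cite[Corollary 3.3]{IY}, every object then has a $T$-resolution with $N_n=0$. So $T$ is a resolution generator, and $\C=\add T*\add T[1]$ if $n=2$.

\begin{lem}\label{lemnil}
\begin{enumerate}
\item A resolution generator is $e$-nilpotent for every $e\geq1$.
\item Suppose that every object is a direct summand of an object of $\add G'*\cdots*\add G'$, with $e$ factors. Then $G=\bigoplus_{r=0}^{e-1}G'[-r]$ is $e$-nilpotent.
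\end{enumerate}
\end{lem}

\begin{proof}
1. A right $\G$-approximation is the direct sum of a minimal one and a morphism $U\to0$ with $U\in\G$. By induction, the term $N_i$ of any resolution is the direct sum of the corresponding term of the minimal resolution and an object of $\G$. If one resolution of $N_0$ is finite, then in every resolution we have $N_i\in\G$ for $i\gg0$. For these $i$ the approximation is a retraction, so $\gamma_i=0$.

2. For $0\leq r<e$, the morphism $\gamma_{i+r}[r]$ is annihilated by $\Hom(G',-)$. By the ghost lemma (see \cite{Chr}), a composite of $e$ such morphisms is annihilated by $\Hom(W,-)$ for every direct summand $W$ of an extension of $e$ objects of $\add G'$. Take $W=N_i$.
\end{proof}

\section{t-structures and co-t-structures without Serre duality}

This section is devoted to our first main result.

\begin{thm}\label{thmA}
Let $\C$ be a triangulated category with an object $G$ such that $\C=\G*\G[1]$, for instance a cluster tilting object.
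\begin{enumerate}
\item Every t-structure and every co-t-structure in $\C$ is stable.
\item Every ascending or descending chain of t-structures, ordered by inclusion of their first halves, becomes stationary.
\end{enumerate}
\end{thm}

By Lemma \ref{lemstable}(2), this contains \cite[Theorem 4.1]{ZZ}. We begin with the truncation functor of an arbitrary torsion pair. Its construction is known (compare \cite{IY,AN}), and we include the argument for completeness.

\begin{lem}\label{lemell}
Let $(\X,\Y)$ be a torsion pair and $\I=\X[1]\cap\Y$. For each $N\in\C$ choose a triangle $X_N\to N\xrightarrow{\eta_N}Y_N\to X_N[1]$ with $X_N\in\X$ and $Y_N\in\Y$.
\begin{enumerate}
\item For $Y\in\Y$, composition with $\eta_N$ is a bijection $\Hom_{\C/\I}(Y_N,Y)\to\Hom_{\C/\I}(N,Y)$. Hence $N\mapsto Y_N$ is an additive functor $\ell:\C\to\Y/\I$. It vanishes on $\X[1]$.
\item If $Z\to N\xrightarrow{f}N'\to Z[1]$ is a triangle with $Z\in\X$, then $\ell(f)$ is invertible.
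\item If $\ell(f)$ is invertible, then $\Hom(f,Y)$ is bijective for all $Y\in\Y\cap\Y[1]$.
\item Let $(\X',\Y')$ be a torsion pair with $\X\subset\X'$ and with functor $\ell'$. Then $\ell'$ induces a functor on $\Y/\I$, again denoted by $\ell'$, and $\ell'\ell\cong\ell'$.
\end{enumerate}
\end{lem}

\begin{proof}
1. If $N\in\X[1]$, then $Y_N\in\X[1]*\X[1]=\X[1]$, so $Y_N\in\I$. Thus every morphism from $\X[1]$ to $\Y$ factors through $\I$.

Now let $N$ be arbitrary. The map in question is surjective because $\Hom(X_N,Y)=0$. Suppose that $g:Y_N\to Y$ satisfies $g\eta_N=\beta\alpha$, where $\alpha:N\to I$ and $I\in\I$. Write $\alpha=\alpha'\eta_N$. Then $g-\beta\alpha'$ factors through $X_N[1]$, hence through $\I$. So $g=0$ in $\C/\I$.

2. By the octahedral axiom, the cocone of $\eta_{N'}f$ lies in $\X$. So $\eta_{N'}f$ has the universal property in part 1, just as $\eta_N$ does.

3. For such $Y$ we have $\Hom(\I,Y)=0$. Hence $\Hom(N,Y)\cong\Hom_{\Y/\I}(\ell N,Y)$, naturally in $N$.

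4. The functor $\ell'$ vanishes on $\I\subset\X'[1]$, so it factors through $\C/\I$. The morphisms $\eta_N$ are natural in $\C/\I$, and $\ell'(\eta_N)$ is invertible by part 2.
\end{proof}

The next proposition is where we use the method of \cite{IT}.

\begin{prop}\label{propchain}
Assume that $\C=\G*\G[1]$, and let $(\X_m,\Y_m)$, $m\geq0$, be torsion pairs with $\X_0\subset\X_1\subset\cdots$. There is an integer $n\geq 0$ with the following property: if $Z\in\bigcup_m\X_m$ and $Z[-1],Z,Z[1]\in\Y_n$, then $Z=0$.
\end{prop}

\begin{proof}
Let $\ell_m:\C\to\Y_m/\I_m$ be the functors of Lemma \ref{lemell}. Their targets are Hom-finite and Krull-Schmidt. Each $\ell_m$ induces a homomorphism from the split Grothendieck group of $\G$ to that of $\Y_m/\I_m$. By Lemma \ref{lemell}(4), the kernels increase with $m$. The source is finitely generated, so the kernels are constant from some index $m_0$ on.

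The object $\ell_{m_0}G$ has finitely many indecomposable direct summands. Choose $n\geq m_0$ such that each of them which is annihilated by some $\ell_m$, $m\geq m_0$, is annihilated by $\ell_n$.

Let $Z$ be as in the statement, say $Z\in\X_m$ with $m\geq n$. Since $Z[1]\in\G*\G[1]$, there is a triangle
$$Z\xrightarrow{\ i\ }G_1\xrightarrow{\ f\ }G_0\xrightarrow{\ p\ }Z[1]\qquad\text{with } G_0,G_1\in\G.$$
By Lemma \ref{lemell}(2), $\ell_m(f)$ is invertible. So $[G_0]-[G_1]$ lies in the $m$-th kernel, which equals the $m_0$-th. By the Krull-Schmidt property, there is an isomorphism $\theta:\ell_{m_0}G_0\to\ell_{m_0}G_1$.

Apply Fitting's lemma to the endomorphism $g=\theta\circ\ell_{m_0}(f)$ of $\ell_{m_0}G_1$. It gives $\ell_{m_0}G_1=V'\oplus V''$ and $g=g'\oplus g''$, with $g'$ invertible and $g''$ nilpotent. Then $\ell_m(g'')$ is both invertible and nilpotent, so $\ell_mV''=0$. As $V''\in\add\ell_{m_0}G$, the choice of $n$ gives $\ell_nV''=0$. Therefore $\ell_n(g)$ is invertible, and so is $\ell_n(f)$.

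Both $Z$ and $Z[1]$ lie in $\Y_n\cap\Y_n[1]$. By Lemma \ref{lemell}(3), the maps $\Hom(f,Z[1])$ and $\Hom(f,Z)$ are bijective. Since $pf=0$, we get $p=0$, so there is $r:G_1\to Z$ with $ri=1_Z$. Writing $r=r'f$, we obtain $1_Z=r'fi=0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmA}.}
1. Let $(\X,\Y)$ be a t-structure and let $H$ lie in its heart. Apply Proposition \ref{propchain} to the pairs $(\X[-m],\Y[-m])$. The object $Z=H[-n-2]$ satisfies its conditions, so $H=0$.

Let $(\X,\Y)$ be a co-t-structure and let $P$ lie in its coheart. Apply the proposition to the pairs $(\X[m],\Y[m])$. The object $Z=P[n+1]$ satisfies its conditions, so $P=0$. In both cases Lemma \ref{lemstable}(1) shows that the pair is stable.

2. Let $(\X_m,\Y_m)$ be an ascending chain of t-structures. They are stable, so the proposition gives $\X_m\cap\Y_n=0$ for all $m\geq n$. For $X\in\X_m$, take a triangle $X'\to X\to Y'\to X'[1]$ with $X'\in\X_n$ and $Y'\in\Y_n$. Then $Y'\in\X_m\cap\Y_n=0$. Hence $\X_m=\X_n$.

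The hypothesis says that every object is the cone of a morphism in $\G$, or equivalently that every object is the cocone of one. So it also holds in $\C^{\rm op}$, and this settles descending chains. \hfill$\Box$

\begin{cor}
Let $\Gamma$ be a finite-dimensional self-injective algebra of representation dimension at most $3$. Then every t-structure and every co-t-structure in the stable category $\underline{\md}\,\Gamma$ is stable.
\end{cor}

\begin{proof}
There is a generator $G$ of $\md\Gamma$ whose endomorphism algebra has global dimension at most $3$. Each module $N$ then lies in an exact sequence $0\to G_1\to G_0\to N\to0$ with $G_i\in\G$, and this gives a triangle in $\underline{\md}\,\Gamma$.
\end{proof}

This applies to all self-injective special biserial algebras, by \cite{EHIS}. The following example shows that the conclusion of Theorem \ref{thmA}(1) is optimal.

\begin{exm}\label{exA2}
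Let $Q$ be a quiver of type $A_2$, and let $\C=D^b(kQ)/(\tau^{-1}[1])^3$, which is triangulated by \cite{Ke}. Its indecomposable objects can be labelled $M_a$, $a\in\mathbb Z/15$, so that $M_a[1]=M_{a+3}$, there are triangles $M_a\to M_{a+1}\to M_{a+2}\to M_{a+3}$, and $\Hom(M_a,M_b)\neq0$ exactly when $b\in\{a,a+1\}$. So $\C$ is indecomposable, and the sum of the $M_a$ with $a\equiv0,1\pmod5$ is cluster tilting. The subcategories
$$\X=\add\{M_a\mid a\equiv0\!\!\pmod3\},\qquad\Y=\add\{M_a\mid a\equiv2\!\!\pmod3\}$$
form a non-trivial stable t-structure.
\end{exm}

\section{Towers and traces}

In this section we fix a triangulated category $\C$, an object $G$ and a t-structure $(\X,\Y)$. For each $U\in\G$ choose a triangle
$$X_U\longrightarrow U\xrightarrow{\ \eta\ }\overline U\longrightarrow X_U[1]\qquad\text{with } X_U\in\X,\ \overline U\in\Y.$$
The shifts of $\eta$ are also denoted by $\eta$. The long exact sequence shows that
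\begin{equation}\label{eqeta}
\Hom(\overline U[j],L)\xrightarrow{\ \eta^*\ }\Hom(U[j],L)\ \text{ is }
\begin{cases}\text{injective}&\text{if } L\in\Y[j+1],\\ \text{bijective}&\text{if } L\in\Y[j].\end{cases}
\end{equation}
Our aim is the following vanishing result.

\begin{prop}\label{proptrace}
Let $d\geq1$ and let $G$ be $d$-nilpotent. Let $F$ be a triangle autoequivalence with $F\G=\G[d]$ and $F\Y=\Y[d]$, and let $t$ be an $F$-trace. If $M\in\Y[1]$ and $\Hom(\overline G[j],M)=0$ for $j\ll0$, then $t_M=0$.
\end{prop}

We shall build $M$ from the subcategories $\G[j]$, one degree at a time, and build a second object from their truncations alongside it.

\begin{defn}
A \emph{tower} for an object $M$ consists of objects $U_j\in\G$ and morphisms of triangles
$$\begin{CD}
U_j[j]@>{u_j}>>K_j@>{\iota_j}>>K_{j+1}@>{w_j}>>U_j[j+1]\\
@V{\eta}VV @V{a_j}VV @V{a_{j+1}}VV @V{\eta}VV\\
\overline U_j[j]@>{\overline u_j}>>L_j@>{\kappa_j}>>L_{j+1}@>{\overline w_j}>>\overline U_j[j+1]
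\end{CD}$$
for $j\in\mathbb Z$, with $K_j=L_j=0$ for $j\ll0$, together with morphisms $b_j:L_j\to M$ such that $b_{j+1}\kappa_j=b_j$. These data must satisfy the two conditions below.

By induction, $L_j\in\Y[j]$. So for $U\in\G$ and $g:U[j]\to K_j$, there is by \eqref{eqeta} a unique $\widehat g:\overline U[j]\to L_j$ with $\widehat g\eta=a_jg$. Put $\rho_j(g)=b_j\widehat g$. We require, for all $j$ and all $U\in\G$:
\begin{itemize}
\item[(T1)] the linear map $\rho_j:\Hom(U[j],K_j)\to\Hom(\overline U[j],M)$ is surjective;
\item[(T2)] if $\rho_j(g)=0$, then $\iota_jg=0$.
\end{itemize}
We write $p_j=b_ja_j:K_j\to M$. For $i\leq j$, we write $\iota_{i,j}=\iota_{j-1}\cdots\iota_i:K_i\to K_j$.
\end{defn}

By additivity, it suffices to check (T1) and (T2) for $U=G$. The next three lemmas show that towers exist, that morphisms lift to them, and that they converge.

\begin{lem}\label{lemexist}
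If $\Hom(\overline G[j],M)=0$ for $j\ll0$, then $M$ has a tower.
\end{lem}

\begin{proof}
Choose $j_0$ such that $\Hom(\overline G[j],M)=0$ for $j\leq j_0$, and put $K_j=L_j=0$ for these $j$. Suppose that $K_j$, $L_j$, $a_j$ and $b_j$ have been constructed and satisfy (T1).

Let $U'=G^{\oplus r}$, and let $u:U'[j]\to K_j$ be a morphism whose components span the kernel of $\rho_j$ on $\Hom(G[j],K_j)$. Complete the square $a_ju=\widehat u\eta$ to a morphism of triangles, with third component $a':K'\to L'$. Since $b_j\widehat u=0$, the morphism $b_j$ extends to some $b':L'\to M$.

Next let $U''=G^{\oplus s}$, and let $v:\overline{U''}[j+1]\to M$ be a morphism whose components span $\Hom(\overline G[j+1],M)$. Put
$$K_{j+1}=K'\oplus U''[j+1],\quad L_{j+1}=L'\oplus\overline{U''}[j+1],\quad a_{j+1}=a'\oplus\eta,\quad b_{j+1}=(b',v).$$
Adding split triangles gives the required morphism of triangles, with $U_j=U'\oplus U''$ and $u_j=(u,0)$. Condition (T2) holds at $j$ by the choice of $u$. Condition (T1) holds at $j+1$, because $\rho_{j+1}$ sends the inclusions of the summands of $U''[j+1]$ to the components of $v$.
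\end{proof}

\begin{lem}\label{lemlift}
Let $f:M\to M'$ be a morphism between objects with towers, and denote the data for $M'$ by primes. There are morphisms $\phi_j:K_j\to K'_j$ such that $\phi_{j+1}\iota_j=\iota'_j\phi_j$ and $p'_j\phi_j=fp_j$ for all $j$.
\end{lem}

\begin{proof}
We construct $\phi_j$ together with morphisms $\psi_j:L_j\to L'_j$ such that
\begin{gather}
\phi_{j+1}\iota_j=\iota'_j\phi_j,\qquad\psi_{j+1}\kappa_j=\kappa'_j\psi_j,\label{eq1}\\
a'_j\phi_j=\psi_ja_j,\qquad b'_j\psi_j=fb_j.\label{eq2}
\end{gather}
For $j\ll0$ take zero morphisms. Suppose that $\phi_j$ and $\psi_j$ satisfy \eqref{eq2}.

\emph{Step 1.} We have $a'_j\phi_ju_j=\psi_j\overline u_j\eta$. Hence
$$\rho'_j(\phi_ju_j)=b'_j\psi_j\overline u_j=fb_j\overline u_j=fb_{j+1}\kappa_j\overline u_j=0,$$
and (T2) gives $\iota'_j\phi_ju_j=0$. It follows that $\kappa'_j\psi_j\overline u_j\eta=a'_{j+1}\iota'_j\phi_ju_j=0$. Since $L'_{j+1}\in\Y[j+1]$, the injectivity in \eqref{eqeta} gives $\kappa'_j\psi_j\overline u_j=0$. So there are $\phi:K_{j+1}\to K'_{j+1}$ and $\psi:L_{j+1}\to L'_{j+1}$ satisfying \eqref{eq1}. These equations are not affected if we change $\phi$ by a morphism factoring through $w_j$, or $\psi$ by one factoring through $\overline w_j$.

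\emph{Step 2.} We have $(a'_{j+1}\phi-\psi a_{j+1})\iota_j=\kappa'_j(a'_j\phi_j-\psi_ja_j)=0$. So $a'_{j+1}\phi-\psi a_{j+1}=xw_j$ for some $x:U_j[j+1]\to L'_{j+1}$. By \eqref{eqeta}, we can write $x=\overline x\eta$, and then $xw_j=\overline x\,\overline w_ja_{j+1}$. After replacing $\psi$ by $\psi+\overline x\,\overline w_j$, we have $a'_{j+1}\phi=\psi a_{j+1}$.

\emph{Step 3.} We have $(fb_{j+1}-b'_{j+1}\psi)\kappa_j=fb_j-b'_j\psi_j=0$. So $fb_{j+1}-b'_{j+1}\psi=y\overline w_j$ for some $y:\overline U_j[j+1]\to M'$. By (T1), there is $z:U_j[j+1]\to K'_{j+1}$ with $b'_{j+1}\widehat z=y$. Put
$$\phi_{j+1}=\phi+zw_j,\qquad\psi_{j+1}=\psi+\widehat z\,\overline w_j.$$
Then $b'_{j+1}\psi_{j+1}=fb_{j+1}$. The equality of Step 2 is preserved, since $a'_{j+1}zw_j=\widehat z\eta w_j=\widehat z\,\overline w_ja_{j+1}$. Thus \eqref{eq2} holds for $j+1$.
\end{proof}

\begin{lem}\label{lemconv}
Let $G$ be $d$-nilpotent, and let $M\in\Y[1]$ have a tower. For $j\gg0$ there is a morphism $s:M\to K_j$ with $p_js=1_M$ and $\iota_{j-d,j}=sp_{j-d}$.
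\end{lem}

\begin{proof}
Let $j\geq1$, so that $M\in\Y[j]$. We have $\rho_j(g)\eta=p_jg$. In view of \eqref{eqeta}, the conditions on the tower become:
\begin{itemize}
\item[(i)] every morphism $G[j]\to M$ factors through $p_j$;
\item[(ii)] if $g:G[j]\to K_j$ satisfies $p_jg=0$, then $\iota_jg=0$.
\end{itemize}
Choose triangles $K_j\xrightarrow{p_j}M\xrightarrow{q_j}C_j\xrightarrow{r_j}K_j[1]$. The octahedral axiom for $p_j=p_{j+1}\iota_j$ gives triangles
$$U_j[j+1]\longrightarrow C_j\xrightarrow{\ c_j\ }C_{j+1}\longrightarrow U_j[j+2]$$
with $c_jq_j=q_{j+1}$ and $r_{j+1}c_j=\iota_j[1]r_j$.

Let $g:G[j+1]\to C_j$ be any morphism. Since $p_j[1]r_jg=0$, condition (ii) gives $r_{j+1}c_jg=\iota_j[1]r_jg=0$. Hence $c_jg=q_{j+1}h$ for some $h:G[j+1]\to M$. By (i), $h$ factors through $p_{j+1}$, so $c_jg=0$. This shows that $U_j[j+1]\to C_j$ is a right $\G[j+1]$-approximation. Therefore the objects $C_j[-j-1]$, $j\geq1$, form a $G$-resolution. Its connecting morphisms are shifts of the $c_j$, up to sign.

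As $G$ is $d$-nilpotent, $c_{j-1}\cdots c_{j-d}=0$ for $j\gg0$. This has two consequences for large $j$. First, $q_j=c_{j-1}\cdots c_{j-d}q_{j-d}=0$, so $p_j$ is a retraction. Second,
$$\iota_{j-d,j}[1]\,r_{j-d}=r_jc_{j-1}\cdots c_{j-d}=0,$$
so $\iota_{j-d,j}=sp_{j-d}$ for some $s:M\to K_j$. Then $p_jsp_{j-d}=p_{j-d}$. If $j$ is so large that $p_{j-d}$ is a retraction too, we get $p_js=1_M$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{proptrace}.}
Choose a tower for $M$ by Lemma \ref{lemexist}. The functor $F$ takes $\G[j-d]$ onto $\G[j]$, and the t-structure $(\X[j-d],\Y[j-d])$ onto $(\X[j],\Y[j])$. Applying $F$ therefore gives a tower for $FM$, with $K'_j=FK_{j-d}$ and $L'_j=FL_{j-d}$.

Let $f:M\to FM$. By Lemma \ref{lemlift}, there are morphisms $\phi_j:K_j\to FK_{j-d}$ with
$$\phi_{j+1}\iota_j=F(\iota_{j-d})\phi_j,\qquad F(p_{j-d})\phi_j=fp_j.$$
Put $f_j=F(\iota_{j-d,j})\phi_j:K_j\to FK_j$. Because $d\geq1$, we can form
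$$g=F(\iota_{j+1-d,j})\phi_{j+1}:K_{j+1}\to FK_j.$$
It satisfies $g\iota_j=f_j$ and $F(\iota_j)g=f_{j+1}$. Hence $t_{K_j}(f_j)=t_{K_{j+1}}(f_{j+1})$. Since $K_j=0$ for $j\ll0$, we conclude that $t_{K_j}(f_j)=0$ for all $j$.

Now take $j\gg0$ and $s$ as in Lemma \ref{lemconv}. Then $f_j=F(s)F(p_{j-d})\phi_j=F(s)fp_j$, and so
$$t_M(f)=t_M(fp_js)=t_{K_j}(F(s)fp_j)=t_{K_j}(f_j)=0.$$
This completes the proof. \hfill$\Box$

\section{t-structures in Calabi-Yau categories}

A triangulated subcategory $\D$ of $\C$ is \emph{left admissible} if the inclusion has a left adjoint. The case $\D=\C$ is allowed. We can now state our second main result.

\begin{thm}\label{thmB}
Let $d$ be an integer, and let $\D$ be a $d$-CY triangulated category satisfying one of the following conditions.
\begin{enumerate}
\item $\D$ has a resolution generator. More generally, $\D$ is a left admissible subcategory of a triangulated category $\C$ with a resolution generator, where $\C$ need not be Calabi-Yau.
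\item $d\geq1$, and there is an object $G'$ such that every object of $\D$ is a direct summand of an object of $\add G'*\cdots*\add G'$, with $d$ factors.
\end{enumerate}
Then every t-structure in $\D$ splits. If $\D$ is indecomposable, its only t-structures are $(\D,0)$ and $(0,\D)$.
\end{thm}

\begin{proof}
By Lemma \ref{lemnil}, in both cases $\D$ is left admissible in a category $\C$ with an $e$-nilpotent object $G$, where $e=\max(d,1)$. Let $\Phi:\C\to\D$ be the left adjoint of the inclusion. It is a triangle functor, and its restriction to $\D$ is isomorphic to the identity.

Let $(\X,\Y)$ be a t-structure in $\D$ with heart $\HH$, and let $M\in\HH$. By Lemma \ref{lemstable}, it suffices to prove that $M=0$.

\emph{Case $d\geq1$.} Put $\X'=\{N\in\C\mid\Phi N\in\X\}$. Then $\X'[1]\subset\X'$ and $\Hom(\X',\Y)=0$. Given $N\in\C$, take a triangle $X\to\Phi N\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$. The functor $\Phi$ sends the cocone of the composite $N\to\Phi N\to Y$ to $X$, so this cocone lies in $\X'$. Hence $(\X',\Y)$ is a t-structure in $\C$. We apply Section 4 to it, with $F=[d]$.

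Both $\overline G$ and $M$ lie in $\D$. Since $M\in\X$, Serre duality in $\D$ gives
$$\Hom(\overline G[j],M)\cong D\Hom(M,\overline G[j+d])=0\qquad\text{for } j\leq-d.$$
Let $t$ be the trace given by Serre duality in $\D$. Using the natural isomorphism $\Phi(N[d])\cong(\Phi N)[d]$, define $t'_N(f)=t_{\Phi N}(\Phi f)$ for $N\in\C$ and $f:N\to N[d]$. This is a $[d]$-trace on $\C$, and $t'_N\neq0$ for every non-zero $N\in\D$. Proposition \ref{proptrace} gives $t'_M=0$, so $M=0$.

\emph{Case $d<0$.} Here $\Hom(M,M)\cong D\Hom(M,M[d])=0$.

\emph{Case $d=0$.} We have $\Hom(\Y,\X[1])\cong D\Hom(\X[1],\Y)=0$, so the truncation triangles split. Thus for each $i$, every indecomposable $N\in\D$ lies in $\X[i]$ or in $\Y[i]$. Suppose that $\Hom(N,M[i])\neq0$. Then $N\notin\X[i+1]$. By duality $\Hom(M[i],N)\neq0$, so $N\notin\Y[i]$. Hence $N\in\Y[i+1]\cap\X[i]=\HH[i]$, which is possible for at most one $i$.

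It follows that there is $i_0$ with $\Hom(G,M[-i])\cong\Hom(\Phi G,M[-i])=0$ for all $i\geq i_0$. So $M[-i_0]$ has a $G$-resolution with $N_i=M[-i_0-i]$ and $G_i=0$, in which every $\gamma_i$ is invertible. Since $G$ is $1$-nilpotent, $M=0$.
\end{proof}

An $n$-cluster tilting object is a resolution generator for any $n$. To go beyond such objects, we use Iyama's theorem \cite{Iy}: every finitely generated module over an artin algebra is a direct summand of one whose endomorphism algebra has finite global dimension.

Recall that a finite-dimensional algebra $\Lambda$ is \emph{Iwanaga-Gorenstein} if it has finite injective dimension on both sides. Its singularity category $D_{\rm sg}(\Lambda)=D^b(\md\Lambda)/\per\Lambda$ is then equivalent to the stable category of maximal Cohen-Macaulay modules \cite{Bu}, so it is Hom-finite and Krull-Schmidt. For self-injective $\Lambda$ it is $\underline{\md}\,\Lambda$.

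\begin{cor}\label{corGor}
Let $\Lambda$ be a finite-dimensional Iwanaga-Gorenstein algebra such that $D_{\rm sg}(\Lambda)$ is $d$-CY for some integer $d$. Then every t-structure in $D_{\rm sg}(\Lambda)$ splits.
\end{cor}

\begin{proof}
We use right modules. Let
$$\Gamma=\begin{pmatrix}\Lambda&D\Lambda\\ D\Lambda&\Lambda\end{pmatrix},$$
where the product of two elements of $D\Lambda$ is zero. This is a Frobenius algebra: a Frobenius form is the sum of the values at $1$ of the two off-diagonal entries.

By Iyama's theorem, there is a $\Gamma$-module $G$ with $\Gamma\in\G$ such that $\End_\Gamma(G)$ has finite global dimension. For a $\Gamma$-module $N_0$, a finite projective resolution of $\Hom_\Gamma(G,N_0)$ yields exact sequences $0\to N_{i+1}\to G_i\to N_i\to0$, in which $G_i\to N_i$ is a right $\G$-approximation and $N_i=0$ for $i\gg0$. In $\underline{\md}\,\Gamma$ these become a finite $G$-resolution. So $\underline{\md}\,\Gamma$ has a resolution generator.

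Let $\varepsilon\in\Gamma$ be the first diagonal idempotent. Then $\varepsilon\Gamma\varepsilon=\Lambda$, and the $\Lambda$-module $\Gamma\varepsilon\cong\Lambda\oplus D\Lambda$ has finite projective dimension. Hence the functor $\Phi=(-)\varepsilon:D^b(\md\Gamma)\to D^b(\md\Lambda)$ has the right adjoint $\Psi=\mathbf R\!\Hom_\Lambda(\Gamma\varepsilon,-)$, and the counit $\Phi\Psi\to1$ is invertible.

The functor $\Phi$ preserves perfect complexes, since $\Phi\Gamma=\Gamma\varepsilon$. So does $\Psi$, since $D\Lambda$ generates $\per\Lambda$ as a thick subcategory and $\Psi(D\Lambda)\cong D(\Gamma\varepsilon)$ is a projective $\Gamma$-module. The two functors, the unit and the counit therefore descend to the singularity categories. Thus $\Psi$ identifies $D_{\rm sg}(\Lambda)$ with a left admissible subcategory of $\underline{\md}\,\Gamma$, and Theorem \ref{thmB}(1) applies.
\end{proof}

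\begin{exm}
Let $\Lambda$ be the endomorphism algebra of a cluster tilting object in a $2$-CY category. Keller and Reiten \cite{KR} proved that $\Lambda$ is Iwanaga-Gorenstein and that $D_{\rm sg}(\Lambda)$ is $3$-CY. So all t-structures in $D_{\rm sg}(\Lambda)$ split, whether or not this category has a $3$-cluster tilting object.
\end{exm}

Proposition \ref{proptrace} also gives a statement for higher cluster tilting objects in categories which are not Calabi-Yau.

\begin{cor}\label{corSerre}
Let $\C$ be a triangulated category with a Serre functor $S$ and a $d$-cluster tilting object $G$. Then every t-structure $(\X,\Y)$ with $S\X=\X[d]$ splits.
\end{cor}

\begin{proof}
For $0<i<d$ we have $\Ext^i(G,SG[-d])\cong D\Ext^{d-i}(G,G)=0$. Hence $S\G\subset\G[d]$, and equality follows by counting indecomposable objects. Also $S\Y=\Y[d]$. For $M$ in the heart and $j\leq-d$, we have $\Hom(\overline G[j],M)\cong D\Hom(M,S\overline G[j])=0$. Proposition \ref{proptrace} with $F=S$ gives $t_M=0$, so $M=0$. Now apply Lemma \ref{lemstable}.
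\end{proof}

\begin{rem}
In Theorems \ref{thmA} and \ref{thmB}, one cannot replace $\G$ by the additive closure of all shifts of $G$, or by a functorially finite subcategory. Indeed, let $E$ be an elliptic curve. The category $D^b({\rm coh}\,E)$ is $1$-CY and has a non-stable t-structure. There is an object $G$ such that every object is a direct summand of an extension of a bounded number of sums of shifts of $G$ \cite{Ro}. More simply, $D^b(\md k)$ is $0$-CY, has a non-stable t-structure, and is the additive closure of the shifts of $k$. The cluster category of type $A_\infty$ is $2$-CY and has cluster tilting subcategories, but it also has non-trivial t-structures \cite{Ng}.
\end{rem}

\begin{rem}\label{remopen}
We can neither prove nor disprove the following two statements.
\begin{enumerate}
\item In a triangulated category with a $d$-cluster tilting object, every t-structure is stable. Theorem \ref{thmA} proves this for $d=2$. For $d\geq3$, Corollary \ref{corSerre} shows that a counterexample must be moved by $S[-d]$.
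\item If every object of a $d$-CY category is a direct summand of an extension of $e$ objects of $\add G$, for some fixed $G$ and $e$, then every t-structure splits. Theorem \ref{thmB}(2) proves this for $e\leq d$.
\end{enumerate}
\end{rem}

\end{document}
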